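\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcounter{claims}
\newcommand{\claim}[2]{\par\medskip\noindent\refstepcounter{claims}\label{#1}%
{\bf (\theclaims)}~~{\em #2}\par\medskip}
\newcommand{\refclaim}[1]{(\ref{#1})}

\title{A short proof of $3$-choosability of planar graphs with distant $(\le\!4)$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak proved that a planar graph is $3$-choosable whenever its cycles of
length at most four are pairwise at distance at least $26$. We give a short,
self-contained proof with the same constant. It replaces precolored paths and their
catalogue of obstructions by a single linear inequality for minimal non-colorable graphs.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Given a list $L(v)$ of colors for each
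vertex $v$ of a graph $G$, an {\em $L$-coloring} is a proper coloring of $G$ in which
every vertex takes a color from its own list. We call $G$ {\em $k$-choosable} if such a
coloring exists whenever all lists have size at least $k$. A cycle is {\em short} if its
length is three or four. The distance between two subgraphs is the least number of edges
in a path from one to the other.

Triangle-free planar graphs are $3$-colorable by Gr\"otzsch's theorem, and Dvo\v{r}\'ak,
Kr\'al' and Thomas~\cite{dkt} answered a question of Havel by showing that triangles may
be allowed if they are sufficiently far apart. In list coloring, $4$-cycles matter as
well: Voigt~\cite{voigt} constructed a triangle-free planar graph that is not
$3$-choosable, while Thomassen~\cite{thomassen} proved that planar graphs without short
cycles are $3$-choosable. The list version of Havel's problem was solved by
Dvo\v{r}\'ak~\cite{dvorak}.

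\begin{theorem}[Dvo\v{r}\'ak]\label{thm-main}
Every planar graph whose short cycles are pairwise at distance at least $26$ is $3$-choosable.
\end{theorem}

The proof in~\cite{dvorak} extends Thomassen's induction. It carries a precolored path
and some two dozen exceptional configurations through a long case analysis. A second
proof, for an unspecified distance but on all surfaces, follows from Postle's
isoperimetric inequality~\cite{postle} and the theory of hyperbolic families of Postle
and Thomas~\cite{pt}.

We prove Theorem~\ref{thm-main} from scratch. The induction has no precolored vertices
and no exceptional graphs, and it uses no earlier coloring theorem, not even Thomassen's.

The argument is an application of the potential method of Kostochka and Yancey~\cite{ky}.
Potentials that depend on the sizes of the lists were used by Bradshaw, Choi, Kostochka
and Xu~\cite{bckx,bckx2} and by Bradshaw~\cite{bradshaw}; our Lemma~\ref{lemma-basic}(b)
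and the inequality in claim~\refclaim{cl-gap} are versions of their lemmas. Their bound
of $8/5$ edges per vertex falls short of the density $5/3$ that planar graphs of girth
five can approach. We get past $5/3$ by keeping the lists of size less than three on the
outer face, as Thomassen does. Coloring a vertex so as to spare the list of a neighbor
is also taken from~\cite{thomassen}. The closest planar results are the linear bounds of
Dvo\v{r}\'ak and Kawarabayashi~\cite{dk} and Postle~\cite{postle} for girth five, and
letting the surroundings of a short cycle pay for it is in the spirit of~\cite{pt}.

\section{Proof of Theorem~\ref{thm-main}}

A vertex of a plane graph is {\em outer} if it is incident with the outer face. Faces
other than the outer one are {\em inner}. For a connected plane graph $H$, we write $|f|$
for the length of the boundary walk of a face $f$, and $\ell(H)$ for the length of the
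{\em outer walk}, which bounds the outer face. Subgraphs inherit their drawings.

Let $G$ be a plane graph and let $S\subseteq V(G)$. We denote by $e(S)$ and $t(S)$ the
numbers of edges and of short cycles of $G[S]$, by $e(S,S')$ the number of edges between
$S$ and a disjoint set $S'$, and by $\partial(S)$ the number of edges leaving $S$. We
write $S+v$ for $S\cup\{v\}$. A nonempty set $S$ is {\em connected} if $G[S]$ is
connected. A connected set $S$ is {\em anchored} if it contains an outer vertex, and it
is an {\em island} if it contains none and $G-S$ is connected.

An {\em instance} is a pair $(G,L)$ such that $G$ is a plane graph whose short cycles are
pairwise at distance at least $26$, all lists have size at most three, and every vertex
whose list has size less than three is outer. The instance is {\em critical} if $G$ is not
$L$-colorable but all its proper induced subgraphs are. In that case $G$ is connected and
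$\deg v\ge |L(v)|$ for every vertex $v$. The {\em potential} of a set $S$ is
\[ \rho(S)=\sum_{v\in S}\bigl(13|L(v)|-12\bigr)-16e(S)-4t(S). \]
Thus a vertex contributes $27$, $14$, $1$ or $-12$ when its list has size $3$, $2$, $1$
or $0$. We constantly use that
\[ \rho(S\cup S')\le \rho(S)+\rho(S')-16e(S,S') \]
for disjoint sets $S$ and $S'$. The statement to be proved by induction is the following.

\begin{theorem}\label{thm-gen}
Every critical instance $(G,L)$ satisfies $\rho(V(G))\le -10$.
\end{theorem}

Equality holds for a triangle or a $5$-cycle in which all vertices have the same list
of size two. We begin with two lemmas that assume Theorem~\ref{thm-gen} for smaller graphs.
When we delete colors from lists, $\rho$ still refers to the original lists.

\begin{lemma}\label{lemma-basic}
Let $(G,L)$ be a critical instance, and suppose that Theorem~\ref{thm-gen} holds for all
instances with fewer vertices.
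\begin{itemize}
\item[(a)] Let $X$ be a nonempty union of anchored sets and let $U\subseteq V(G)\setminus X$.
Suppose that $G[U]$ becomes non-colorable when some colors are deleted from the lists of
neighbors of $X$. Then there is a connected set $W\subseteq U$ such that $G[W]$ with the
remaining lists is a critical instance, and $\rho(W)\le 13k-10$, where $k\ge1$ is the
number of deletions made in $W$.
\item[(b)] If $R$ is anchored, $S=V(G)\setminus R$ and $G[S]$ has $c$ components, then
$\rho(S)\le 13\partial(S)-10c$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take a minimal subset $W$ of $U$ that is not colorable from the remaining lists.
All neighbors of $X$ are outer in $G-X$, so $G[W]$ with these lists is a critical instance.
Its potential is $\rho(W)-13k$, and $k\ge 1$ because $G[W]$ is $L$-colorable.

(b) Put $R_0=R$. As long as $R_{i-1}\ne V(G)$, choose an $L$-coloring of $G[R_{i-1}]$ and
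delete the color of each of its vertices from the lists of the neighbors outside $R_{i-1}$.
Part (a) gives a connected set $W_i$ that is disjoint from $R_{i-1}$, has a neighbor in it,
and satisfies $\rho(W_i)\le 13e(R_{i-1},W_i)-10$. Put $R_i=R_{i-1}\cup W_i$.
This partitions $S$ into at least $c$ sets $W_i$. Add up their inequalities. An edge between
two of the sets contributes $13$ to the sum but costs $16$ in $\rho(S)$, and the bound follows.
\end{proof}

The second lemma is the only place where the value $26$ is needed. For a connected plane
graph $H$ with $t(H)$ short cycles, let
\[ \rho^*(H)=27|V(H)|-16|E(H)|-4t(H),\qquad x(H)=\sum_f\max(|f|-5,0). \]
Here and below, $f$ ranges over the inner faces. Thus $\rho^*$ is the potential when all
lists have size three. Euler's formula gives
\begin{align}
3\rho^*(H)&=80+16\ell(H)+|V(H)|+16\sum_f(|f|-5)-12t(H),\tag{E1}\label{eq-e1}\\
16\rho^*(H)&=432+88\ell(H)+\sum_f(88|f|-432)-64t(H).\tag{E2}\label{eq-e2}
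\end{align}

\begin{lemma}\label{lemma-euler}
Under the assumptions of Lemma~\ref{lemma-basic}, the following hold.
\begin{itemize}
\item[(a)] We have $\rho^*(G)\ge27$. Every connected set $R$ without outer vertices has
$\rho(R)\ge 27$, and every island $S$ has $\partial(S)\ge3$.
\item[(b)] If no two short cycles of $G$ are separated by an edge-cut of size less than
three, then $16\rho^*(G)\ge 200+83\ell(G)+84x(G)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H$ be either $G$ or the subgraph induced by an island. We prove by induction on $|V(H)|$ that
\begin{itemize}
\item[$(*)$] $\rho^*(H)\ge27$; if $\ell(H)\ge5$, then $\rho^*(H)\ge30$; and if
$\ell(H)\ge5$ and $|V(H)|\ge11$, then $\rho^*(H)\ge43$.
\end{itemize}
An island $S$ satisfies $\rho^*(G[S])=\rho(S)\le13\partial(S)-10$ by
Lemma~\ref{lemma-basic}(b). For an island, the three bounds in $(*)$ therefore give
$\partial(S)\ge3$, $\partial(S)\ge4$ and $\partial(S)\ge5$, respectively.

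Every vertex of $H$ with a neighbor outside $H$ is outer in $H$. Hence the non-outer
vertices of $H$ have degree at least three in $H$, and an island of $H$ is an island of $G$
with the same edges leaving it.

An inner face of length less than five is bounded by a short cycle. In \eqref{eq-e2}, a
triangle, together with the face it may bound, costs at most $168+64=232$. Likewise a
$4$-cycle costs at most $80+64=144$. If $t(H)\le1$, then \eqref{eq-e1} gives
$3\rho^*(H)\ge80+16\ell(H)+|V(H)|-44t(H)$, which implies $(*)$. In this case \eqref{eq-e2}
also gives (b), since $88|f|-432\ge84(|f|-5)$ for $|f|\ge5$.

Suppose that $t(H)\ge2$. Let $\lambda=9$; when $H=G$ satisfies the hypothesis of (b), we
also allow $\lambda=5$. We show that
\begin{equation}
16\rho^*(H)\ge432+(88-\lambda)\ell(H)+84x(H),\tag{E3}\label{eq-e3}
\end{equation}
which implies both $(*)$ and (b). Distances are now measured in $H$.

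For a short cycle $T$ and $0\le r\le12$, the {\em layer} $E_r(T)$ is the set of edges
joining a vertex at distance $r$ from $T$ to a vertex at distance $r+1$. The layers of all
short cycles are pairwise disjoint, and no edge of a layer lies in a short cycle. Each time
the boundary walk of a face traverses an edge of a layer, let the face pay that layer $2$ if
it is an inner face, and $\lambda$ if it is the outer face. Every edge thus earns its layer at
least $4$.

The outer face pays at most $\lambda\ell(H)$. Along an edge of a layer, the distance to the
nearest short cycle changes by exactly one. By parity, an inner $5$-face pays at most four
times, so it pays at most $8=88\cdot5-432$. An inner face $f$ with $|f|\ge6$ pays at most
$2|f|\le(88|f|-432)-84(|f|-5)$. Hence \eqref{eq-e3} follows from \eqref{eq-e2} once we show
that the layers of each short cycle $T$ receive in total at least $232$ if $T$ is a triangle,
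and at least $144$ otherwise.

Fix another short cycle $T'$ and write $E_r=E_r(T)$. Delete from $H$ all vertices within
distance $r$ of $T$, let $D_r$ be the vertex set of the component containing $T'$, and let
$A_r=V(H)\setminus D_r$. Both sets are connected, the edges between them belong to $E_r$, and
$A_0\subseteq A_1\subseteq\cdots\subseteq A_{12}$. Also $|D_r|\ge11$, since $D_r$ contains all
vertices within distance $13$ of $T'$.

If both sets contain outer vertices of $H$, then the outer walk passes between them at least
twice. So $E_r$ receives at least $2\cdot9=18$ when $\lambda=9$. When $\lambda=5$, there are at
least three edges between the sets, and $E_r$ receives at least $2\cdot5+4\cdot2=18$.

Otherwise one of the two sets is an island $S$, to which the induction hypothesis applies.
The outer walk of $H[S]$ contains a cycle, and it visits the ends in $S$ of the edges leaving
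$S$. Unless $S=A_0$, these ends have distance between $1$ and $13$ from $T$ and lie in no short
cycle, so that $\ell(H[S])\ge5$. In particular, $|E_r|\ge5$ if $S=D_r$. To summarize:
\begin{itemize}
\item if $A_r$ is not an island, then $E_r$ receives at least $18$;
\item if $A_r$ is an island, then $|E_r|\ge3$; moreover $|E_r|\ge4$ if $r\ge1$, and
$|E_r|\ge5$ if $r\ge1$ and $|A_r|\ge11$.
\end{itemize}
Every layer receives at least $12$, and $13\cdot12\ge144$ settles the case of a $4$-cycle.
If $T$ is a triangle with an outer vertex, then no $A_r$ is an island, and the layers receive
at least $13\cdot18\ge232$.

Finally, let $T$ be a triangle without outer vertices. No other short cycle meets $T$, so at
least three vertices are at distance one from $T$, each has just one neighbor in $T$, and no
two of them are adjacent. Each of them has degree at least three. Indeed, this holds for
non-outer vertices, and a vertex of degree at most two is not outer if one of its edges is not
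incident with the outer face. Hence $|E_0|\ge3$ and $|E_1|\ge6$. The layer $E_2$ receives at
least $16$. If $r\ge3$ and $A_r$ is an island, then so is $A_2$, and thus $|E_2|\ge4$. Four
edges of $E_2$ form no cycle, so they have at least five ends. It follows that
$|A_r|\ge3+3+5=11$ and $|E_r|\ge5$. Therefore each of $E_3,\ldots,E_{12}$ receives at least
$18$, and the total is at least $12+24+16+180=232$. This proves \eqref{eq-e3}.

It remains to bound $\rho(R)$ in (a). Let $D$ be the vertex set of the component of $G-R$ that
contains the outer vertices. Then $S=V(G)\setminus D$ is an island and $R\cup D$ is anchored.
Lemma~\ref{lemma-basic}(b) gives $\rho(S\setminus R)\le13e(S\setminus R,R)$, and so
$\rho(R)\ge\rho(S)\ge27$.
\end{proof}

Here is the idea of the main proof. In a smallest counterexample, Lemma~\ref{lemma-basic}
shows that no proper set of vertices has very small potential. If vertices with lists of size
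two are crowded together, we can color a few vertices near them so that few colors are lost
elsewhere, and this produces a set of too small potential. Hence these vertices are thinly
spread along the outer walk. But then Lemma~\ref{lemma-euler} makes the potential of the whole
graph too large.

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $(G,L)$ be a counterexample with the fewest vertices and put $V=V(G)$. Then
$\rho(V)\ge-9$, and $|V|\ge2$, since a vertex with an empty list has potential $-12$.

\claim{cl-gap}{If $R\ne V$ is anchored and $G-R$ has $c$ components, then
$\rho(R)\ge3\partial(R)+10c-9$. The graph $G$ has no bridge, every connected set $R\neq V$
has $\rho(R)\ge7$, all lists have size two or three, and $\rho(V)\le8$.}
\begin{proof}
Lemma~\ref{lemma-basic}(b) gives $-9\le\rho(V)\le\rho(R)-3\partial(R)-10c$. Neither side of a
bridge is an island, so both are anchored. Each side then has potential at least $4$ by this
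inequality and at most $3$ by Lemma~\ref{lemma-basic}(b), which is absurd. Thus
$\partial(R)\ge2$ and $\rho(R)\ge7$ for anchored $R\ne V$, and Lemma~\ref{lemma-euler}(a)
covers the other connected sets. In particular no list has size less than two. Taking
$R=\{v\}$ for an outer vertex $v$ gives $\rho(V)\le13|L(v)|-12-3\deg v-10\le8$.
\end{proof}

Call a vertex {\em full} if its list has size three and {\em small} otherwise. A {\em link} is
a small vertex of degree two.

\claim{cl-cut}{If $\partial(A)=2$, then $A$ or $V\setminus A$ consists only of links.
Consequently, if $R$ is connected and both $R$ and $V\setminus R$ contain a vertex that is not
a link, then $\partial(R)\ge3$ and $\rho(R)\ge10$.}
\begin{proof}
Let $B=V\setminus A$, and let $ab$ and $a'b'$ be the two edges of the cut, where $a,a'\in A$.
Both sides are connected as there is no bridge, and both are anchored as neither is an island.
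We first show that if $a$ is not a link, then $a$ lies in a connected set $A^*\subseteq A$
with $\rho(A^*)\le11$.

Suppose that $a$ is small, and let $j=e(\{a\},A\setminus\{a\})$. Either $j\ge2$ and
$\partial(A\setminus\{a\})=j+1$, or $j\ge1$ and $\partial(A\setminus\{a\})=j$. By
Lemma~\ref{lemma-basic}(b), $\rho(A)\le14+13\partial(A\setminus\{a\})-10-16j\le11$.

Suppose that $a$ is full. There are $L$-colorings $\psi_1$ and $\psi_2$ of $G[B]$ that differ
on $b'$, for otherwise deleting one color at $b'$ and applying Lemma~\ref{lemma-basic}(a) would
give a set of potential at most $3$. Every $L$-coloring of $G[A]$ is compatible with $\psi_1$
or $\psi_2$ on the edge $a'b'$, and so it must give $a$ the color $\psi_1(b)$ or $\psi_2(b)$.
Hence some color of $L(a)$ is never used on $a$. Delete it from the lists of the neighbors of
$a$ in $A$. Lemma~\ref{lemma-basic}(a), with $X=B+a$, gives a connected set
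$W\subseteq A\setminus\{a\}$ such that $7\le\rho(W)\le13k-10$, where $k=e(\{a\},W)$. Thus
$k\ge2$, and $\rho(W+a)\le17-3k\le11$.

Now assume that neither $A$ nor $B$ consists only of links. Extend $ab$ to a path $P$ whose
internal vertices are links and whose ends are not; one end lies in $A$ and the other in $B$.
Moving the internal vertices of $P$ to either side keeps the size of the cut equal to two. So
the ends of $P$ lie in connected sets $A^*\subseteq A$ and $B^*\subseteq B$ that avoid the
internal vertices and have potential at most $11$. The set $A^*\cup V(P)\cup B^*$ has potential
at most $11+11-16=6$, so it equals $V$. But then the edge $a'b'$, not yet counted, gives
$\rho(V)\le-10$.

The consequence follows from \refclaim{cl-gap} and Lemma~\ref{lemma-euler}(a).
\end{proof}

\claim{cl-cycle}{Every cycle contains at least two full vertices.}
\begin{proof}
Otherwise its vertex set $Z$ has $\rho(Z)\le13-2|Z|-4t(Z)\le3$, and so $Z=V$. If no vertex is
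full, then $\rho(V)\le3-13$. If one is, then it is incident with a chord, and $\rho(V)\le3-16$.
\end{proof}

All the remaining reductions follow one pattern. A {\em plan} for an anchored set $X\ne V$
divides the edges leaving $X$ into {\em active} and {\em passive} ones and assigns a color to
each active edge. It must have the following property: an $L$-coloring of $G-X$ extends to $G$
whenever, for every active edge, the end outside $X$ avoids the color of that edge. Usually we
color some vertices of $X$ in advance, each active edge carries the color of its end in $X$,
and the rest of $X$ is colored last.

Given a plan, delete the color of each active edge from the list of its end outside $X$.
Lemma~\ref{lemma-basic}(a) yields a connected set $W\subseteq V\setminus X$, which we call a
{\em blocker}. Let $k$ and $p$ be the numbers of active and passive edges between $X$ and $W$.
Then $7\le\rho(W)\le13k-10$, and hence
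\begin{equation}
k\ge2\qquad\text{and}\qquad\rho(X\cup W)\le\rho(X)-10-3k-16p.\tag{P}\label{eq-p}
\end{equation}
The inequality, without the last term, also holds for any subset of $X$ that is incident with
all $k$ of these active edges. Since $G[W]$ is critical for the remaining lists, an end
$b\in W$ of a passive edge satisfies $\deg b>|L(b)|$.

\claim{cl-key}{Let $X$ and $W$ be disjoint connected sets. Let the edges leaving $X$ be divided
into active and passive ones, define $k$ and $p$ as above, and suppose that $\rho(W)\le13k-10$.
Assume that $X$ contains a full vertex, that $\rho(X)\le28$, and that the end outside $X$ of some
passive edge is not a link. Then one of the following holds:
\begin{itemize}
\item[(a)] $W=V\setminus X$ and $\rho(X)\ge3\partial(X)+14$;
\item[(b)] $k=2$, $p=0$, $\partial(X\cup W)=3$, $\rho(X)\ge26$, and either $\partial(X)\le4$, or
$\partial(X)=5$ and $\rho(X)=28$.
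\end{itemize}}
\begin{proof}
The hypotheses imply \eqref{eq-p}. Let $R=X\cup W$. If $p\ge1$, then $\rho(R)\le-4$, so $R=V$
and $k+p=\partial(X)$. Now \eqref{eq-p} gives $-9\le\rho(X)-23-3\partial(X)$, which is (a).

If $p=0$, then \refclaim{cl-cut} applies to $R$, and $10\le\rho(R)\le\rho(X)-10-3k\le12$. Hence
$k=2$, $\rho(X)\ge26$, and $\partial(R)=3$ by \refclaim{cl-gap}. It follows that
$\partial(X)+\partial(W)=7$, so $\partial(X)\le5$. If equality holds, then $W$ consists of links by
\refclaim{cl-cut}. In that case $\rho(W)\le14$, and $10\le\rho(X)+14-32$ gives $\rho(X)=28$.
\end{proof}

A {\em cluster} is the vertex set of a component of the subgraph induced by the small vertices.
By \refclaim{cl-cycle}, every cluster $Y$ induces a tree, so that $\rho(Y)=16-2|Y|$, and a full
vertex has at most one neighbor in $Y$. Also $Y\ne V$, since $G$ contains a cycle.

\claim{cl-cluster}{A full vertex adjacent to a link has degree three. Each cluster is either a
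single vertex of degree at least three, or consists of one vertex of degree three and one or two
links. All vertices of a cluster have the same list.}
\begin{proof}
Let $a$ be a full vertex adjacent to a link $w$. Walk from $a$ through $w$ until the first vertex
$b$ that is not a link, and let $P$ be the set of links passed. By \refclaim{cl-cycle}, $b\ne a$.
Consider the following plan for $X=P+a$. Give $a$ a color outside $L(w)$. The edge from $P$ to $b$
is passive and the other edges leaving $X$ are active. The path $P$ is colored last, starting next
to $b$. As $\rho(X)\le25$, a blocker satisfies \refclaim{cl-key}(a). Hence $\deg a=\partial(X)=3$,
and $b$ lies in the blocker, so $\deg b>|L(b)|$. If $b$ were full, it would have degree three by
what we have just proved. Thus $b$ is small.

It follows that every cluster $Y$ contains a vertex that is not a link, and so
$\partial(Y)=2+\sum_{v\in Y}(\deg v-2)\ge3$. By \refclaim{cl-gap}, $16-2|Y|\ge3\partial(Y)+1$. If
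$|Y|\ge2$, this forces $\partial(Y)=3$ and $|Y|\le3$, as required.

Finally, suppose that a link $w$ has a small neighbor $v$ with $L(v)\ne L(w)$. These lists share at
most one color. Forbidding it at $v$ gives a plan for $\{w\}$ with only one active edge, contrary
to \eqref{eq-p}.
\end{proof}

\claim{cl-equal}{If a full vertex $a$ has a small neighbor, then every other neighbor $v$ of $a$
is full and satisfies $L(v)=L(a)$.}
\begin{proof}
Let $Y$ be the cluster of the small neighbor; then $v\notin Y$. Suppose that there is a color
$\gamma\in L(a)\setminus L(v)$. Walk from $a$ through $v$ until the first vertex $b$ that is not
a link, and let $P$ be the set of links passed. Either $b=v$ and $P=\emptyset$, or $P+b$ lies in
the cluster of $v$ by \refclaim{cl-cluster}. Let $X=(Y\cup P)+a$. Color $a$ with $\gamma$ and
extend this greedily to the tree $Y$. The last edge of the walk is passive, the other edges leaving
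$X$ are active, and $P$ is colored last, starting next to $b$. This is a plan with $\rho(X)\le25$
and $\partial(X)=\partial(Y)+\deg a-2\ge4$, contrary to \refclaim{cl-key}.
\end{proof}

\claim{cl-far}{If two adjacent full vertices $a$ and $a'$ have neighbors in distinct clusters $Y$
and $Y'$, respectively, then $|Y|+|Y'|\le4$.}
\begin{proof}
Suppose not, and let $X_0=(Y\cup Y')+a'$ and $X=X_0+a$. By \refclaim{cl-cluster} and
\refclaim{cl-equal}, $G[X]$ is a tree, $\rho(X)\le28$, $\partial(X)\ge6$, $\rho(X_0)\le33$ and
$\partial(X_0)\ge7$. Color $Y$ first. Since $L(a')=L(a)$, we can color $a'$ so that at most one
color of $L(a)$ appears on the two colored neighbors of $a$. Then color $Y'$ greedily. Delete the
color of each vertex of $X_0$ from the lists of its neighbors outside $X_0$. Let $W$ be given by
Lemma~\ref{lemma-basic}(a), and let $j=e(X_0,W)$.

If $a\notin W$, call the edges leaving $X$ at $a$ passive and the others active. The passive edges
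end in full vertices, so \refclaim{cl-key} applies, but neither of its outcomes is possible. If
$a\in W$, then $j\ge2$ and $\rho(W)\le13(j-1)-10$. So the connected set $X_0\cup W$ has potential at
most $10-3j\le4$. It is therefore equal to $V$, whence $j\ge7$ and $\rho(V)\le-11$.
\end{proof}

Let $Y$ be a cluster with at least two vertices, and let $q$ be its vertex of degree three. Links
are outer and $G$ has no bridge. Hence each link is incident with the outer face and with one inner
face, and $q$ is incident with three distinct faces. It follows that $Y$ forms a path that the outer
walk traverses once, and that the remaining edge $qy$ at $q$ is not incident with the outer face.
Let $u$ and $b$ be the vertices next to this path on the outer walk, named so that $u$ is adjacent
to a link of $Y$. If both are adjacent to links of $Y$, either naming may be used. The vertices $u$,
$b$ and $y$ are full and distinct, and $\deg u=3$. We use this notation in the next two claims.
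For each $v\in\{u,b,y\}$ we have $\rho(Y+v)\le23$. Therefore,
\begin{itemize}
\item[$(\dagger)$] if $W$ is a blocker for a plan for a set $X\supseteq Y\cup\{u,y\}$, then the active
edges into $W$ do not all start at the same vertex $v\in\{u,b,y\}$.
\end{itemize}
Indeed, \eqref{eq-p} would give $\rho((Y+v)\cup W)\le7$. This contradicts \refclaim{cl-cut}, since
the set contains $v$ and misses $u$ or $y$.

\claim{cl-nonadj}{The vertices $u$ and $y$ are not adjacent.}
\begin{proof}
Suppose that they are. Let $Z=Y\cup\{u,y\}$, and let $u'$ be the third neighbor of $u$, which is
full by \refclaim{cl-equal}. We have $\rho(Z)=22-2|Y|-4t(Z)\le16$, since $Z$ contains a $4$-cycle
whenever just one link lies between $q$ and $u$.

Assume first that some $v\in\{b,u'\}$ has two neighbors in $Z$. Then $Z+v$ contains a short cycle:
either the $4$-cycle just mentioned exists, or $q$ is adjacent to $b$ and both neighbors of $v$ lie
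on the path $qyu$. Hence $\rho(Z+v)\le13-2|Y|\le9$. By \refclaim{cl-cut} all other vertices are links,
so by \refclaim{cl-cluster} there are none. Then $b=u'$, and this vertex is adjacent to $y$ because
its degree is at least three. The triangle $uyb$ now meets a short cycle through $q$, $y$ and $b$,
which is impossible. Thus $b\ne u'$, and neither is adjacent to $y$.

Let $v$ be the one of $b$ and $u'$ with the larger degree, taking $v=b$ in case of a tie, and let
$v'$ be the other. Give $y$ a color outside $L(q)$. Each vertex of the path $Y+u$ keeps at least two
colors, and in $G-y$ this path is attached only to $v$ at one end and to $v'$ at the other. Color $v$
so that its neighbor on the path still keeps two colors. This gives a plan for $X=Z+v$: the edges
leaving $X$ at $y$ and $v$ are active, the edge from the path to $v'$ is passive, and the path is
colored last, starting next to $v'$. Let $W$ be a blocker.

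We have $\rho(X)\le27$, so both outcomes of \refclaim{cl-key} give
$4\ge\partial(X)=\deg y+\deg v-2$. Hence $y$, $b$ and $u'$ all have degree three, and $v=b$. As $u'$
is an end of a passive edge and $\deg u'=|L(u')|$, we have $u'\notin W$. So \refclaim{cl-key}(b)
holds. By $(\dagger)$, one of the two edges into $W$ starts at $y$ and the other at $b$. The graph
$G-(X\cup W)$ therefore contains $u'$ and a neighbor of $b$. It is connected, since
$\partial(X\cup W)=3$ and $G$ has no bridge. A path in this graph completes the part of the outer
walk from $u$ through $Y$ to $b$ to a cycle $K$. The edge $qy$ leaves $K$ on the side away from the
outer face, so the connected set $W+y$ lies strictly inside $K$. Then $W$ has no outer vertex, and
$\rho(W)\le13\cdot2-10=16$ contradicts Lemma~\ref{lemma-euler}(a).
\end{proof}

\claim{cl-face}{An inner face $f$ incident with exactly $m\ge1$ links has length at least $m+5$.}
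\begin{proof}
By \refclaim{cl-equal}, every maximal run of full vertices on the boundary walk of $f$ has at least
two terms. If the links come from at least two clusters, then the walk also visits the vertex of
degree three in each of them, and $|f|\ge m+2+4$. So assume that they come from one cluster $Y$. As
the two inner faces at $q$ are distinct, we can choose the notation so that the walk contains a path
$Q$ from $u$ through the $m$ links and $q$ to $y$. If $|f|\le m+4$, then by \refclaim{cl-nonadj} the
walk is completed by a common neighbor $z$ of $u$ and $y$. By \refclaim{cl-equal}, $L(u)=L(z)=L(y)$.

Let $X=Y\cup\{u,y\}$, so that $\rho(X)\le34$. Color both $u$ and $y$ with a color
$\alpha\in L(u)\setminus L(q)$, which appears in no list of $Y$. The edge $yz$ and the edge from $Y$
to $b$ are passive. The other edges leaving $X$, including $uz$, are active with color $\alpha$. The
path $Y$ is colored last, starting next to $b$. This is a plan; let $W$ be a blocker. By
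\eqref{eq-p}, $\rho(X\cup W)\le18-16p$. If $p\ge1$, then $X\cup W=V$, so $p=2$ and $\rho(V)\le-14$.
Hence $p=0$, and $z,b\notin W$.

By $(\dagger)$, $W$ contains a neighbor of $u$ and a neighbor of $y$. So a path in $W$ completes $Q$
to a cycle $K$. The vertex $z$ lies on the same side of $K$ as $f$. The third edge at $q$ lies on the
other side, and therefore so does $b$. Thus $G-(X\cup W)$ has at least two components, and at least
four edges leave $X\cup W$. Now \refclaim{cl-gap} gives $\rho(X\cup W)\ge12+20-9>18$, a contradiction.
\end{proof}

We can now finish the proof. Let $h$ be the number of small vertices and $n$ the number of links. Then
$\rho(V)=\rho^*(G)-13h$, and $x(G)\ge n$ by \refclaim{cl-face}. By \refclaim{cl-gap},
\refclaim{cl-cut} and \refclaim{cl-cycle}, the hypothesis of Lemma~\ref{lemma-euler}(b) holds. Hence
\[ 16\rho(V)\ge200+83\ell(G)-208h+84n. \]
Give each of the $\ell(G)$ terms of the outer walk a value: $83$ for a full vertex, $83-208+84=-41$
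for a link, and $83-208=-125$ for any other small vertex. Every small vertex occurs on the walk, and
every link occurs exactly once. So $16\rho(V)\ge200+\sigma$, where $\sigma$ is the sum of the values.

We claim that $\sigma\ge-41$. This is clear if $h=0$. Otherwise, cut the walk into blocks, each
consisting of a visit to a cluster $Y$ and the $i$ full vertices that precede the next visit to a
cluster. By \refclaim{cl-equal}, $i\ge2$. The value of the block is
\[ -125-41(|Y|-1)+83i=41(2-|Y|)+83(i-2). \]
This is negative only when $|Y|=3$ and $i=2$, and then it equals $-41$. If such a block is not the
only one, then the next block belongs to a different cluster. By \refclaim{cl-far} that cluster is a
single vertex, so the next block has value at least $41$. This proves that $\sigma\ge-41$.

Consequently $16\rho(V)\ge159$, which contradicts the bound $\rho(V)\le8$ in \refclaim{cl-gap}.
\end{proof}

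\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that a graph satisfying the hypothesis cannot be colored from some lists of size at least
three. Shrink the lists to size three and pass to a minimal non-colorable induced subgraph $G$, drawn
in the plane. This is a critical instance with $\rho(V(G))=\rho^*(G)$. That number is at most $-10$ by
Theorem~\ref{thm-gen} and at least $27$ by Lemma~\ref{lemma-euler}(a), a contradiction.
\end{proof}

\section{Concluding remarks}

The proof rests on the inequality $27/16>5/3$. Because of it, a $5$-face has a small surplus in
\eqref{eq-e2}, and the faces within distance $13$ of a triangle can make up for the triangle. A short
cycle near the outer face needs no treatment of its own in the reductions, since it can only lower the
potential of the sets that contain it. This is the main source of the savings over~\cite{dvorak}. We do
not recover the results of that paper on extending precolorings of paths and cycles, which served there
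as tools for Theorem~\ref{thm-main}.

For graphs of girth at least five, the case $t(H)\ge2$ of Lemma~\ref{lemma-euler} disappears, and what
remains is a proof of Thomassen's theorem that planar graphs of girth at least five are $3$-choosable.
Moreover, Theorem~\ref{thm-gen} and \eqref{eq-e1} show that a critical instance $(G,L)$ of girth at least
five satisfies
\[ |V(G)|+16\ell(G)+110\le39\sum_{v\in V(G)}\bigl(3-|L(v)|\bigr), \]
a linear bound of the kind proved in~\cite{dk,postle}.

The count in Lemma~\ref{lemma-euler} uses all thirteen layers, so the argument as it stands does not
lower the distance $26$. Better estimates for the sizes of the layers could lower it without affecting
the reductions.

\begin{thebibliography}{99}

\bibitem{bradshaw}
P.~Bradshaw, {\em Density of list- and correspondence-critical graphs}, arXiv:2608.06757, 2026.

\bibitem{bckx}
P.~Bradshaw, I.~Choi, A.~Kostochka and J.~Xu, {\em A lower bound on the number of edges in DP-critical
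graphs}, arXiv:2409.00937, 2024.

\bibitem{bckx2}
P.~Bradshaw, I.~Choi, A.~Kostochka and J.~Xu, {\em A lower bound on the number of edges in DP-critical
graphs. II. Four colors}, arXiv:2410.01191, 2024.

\bibitem{dvorak}
Z.~Dvo\v{r}\'ak, {\em $3$-choosability of planar graphs with $(\le\!4)$-cycles far apart},
J. Combin. Theory Ser. B 104 (2014), 28--59; arXiv:1101.4275.

\bibitem{dk}
Z.~Dvo\v{r}\'ak and K.~Kawarabayashi, {\em Choosability of planar graphs of girth $5$},
arXiv:1109.2976, 2011.

\bibitem{dkt}
Z.~Dvo\v{r}\'ak, D.~Kr\'al' and R.~Thomas, {\em Three-coloring triangle-free graphs on surfaces V.
Coloring planar graphs with distant anomalies}, J. Combin. Theory Ser. B 150 (2021).

\bibitem{ky}
A.~Kostochka and M.~Yancey, {\em Ore's conjecture on color-critical graphs is almost true},
J. Combin. Theory Ser. B 109 (2014), 73--101.

\bibitem{postle}
L.~Postle, {\em $3$-list-coloring graphs of girth at least five on surfaces}, arXiv:1710.06898, 2017.

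\bibitem{pt}
L.~Postle and R.~Thomas, {\em Hyperbolic families and coloring graphs on surfaces},
Trans. Amer. Math. Soc. Ser. B 5 (2018), 167--221.

\bibitem{thomassen}
C.~Thomassen, {\em $3$-list-coloring planar graphs of girth $5$},
J. Combin. Theory Ser. B 64 (1995), 101--107.

\bibitem{voigt}
M.~Voigt, {\em A not $3$-choosable planar graph without $3$-cycles},
Discrete Math. 146 (1995), 325--328.

\end{thebibliography}

\end{document}
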